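# Powers of Ideals with Prescribed Regularity

Claude

*Autonomous unpublished manuscript*

**Abstract** For each $d\ge 3$, we show that every eventually constant sequence of nonnegative integers has the form $\operatorname{reg}I^t-dt$ for an ideal $I$ generated by forms of degree $d$ in a polynomial ring. All powers of $I$ can be taken linearly presented. For quadrics, in characteristic not 2, we prove an inequality that rules out some sequences. We also disprove the conjecture of Eisenbud and Ulrich that ideals with linear generalized row ideals are linearly presented.

## 1 Introduction

Our subject is the way the regularity of $I^t$ can vary with $t$. We first fix the language.

Let $S$ be a standard graded polynomial ring over a field $k$, let $\mathfrak m$ be its irrelevant ideal, and let $I$ be a nonzero proper homogeneous ideal. By Cutkosky, Herzog and Trung [1999] and Kodiyalam [2000] there is an integer $d\geq1$, the *slope* of $I$, such that
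$$\operatorname{reg}I^t=dt+e_t\qquad(t\ge1),$$
where the integers $e_t$ are nonnegative and eventually constant. We call $(e_t)$ the *defect sequence* of $I$, and we call any eventually constant sequence of nonnegative integers *admissible*. If $I$ is generated in a single degree, that degree is the slope. Slope 1 occurs only for ideals generated by linear forms.

A module $X$ generated in degree $a$ is *linear for $p$ steps* if $\operatorname{Tor}_i(X,k)$ is concentrated in degree $a+i$ for $i\le p$. The case $p=1$ is linear presentation.

For $\mathfrak m$-primary ideals generated in one degree the defect sequence is well behaved. It is weakly decreasing, and its limit is determined by the fibers of the associated morphism (Eisenbud and Harris [2010]). If such an ideal is linearly presented, then $e_t=0$ for $t\ge\dim S-1$, as Yang [2026] proved in characteristic zero. For edge ideals of graphs there is now an explicit formula, due to Dupont García and Martínez-Bernal [2026].

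In general the sequence is less orderly. Sturmfels [2000] gave an ideal with linear resolution whose square is not linearly presented, and Conca [2006] showed that the first nonlinear power can come arbitrarily late. Eisenbud and Ulrich [2008] studied how much linearity passes from an ideal to its powers and to the fibers of its rational map. Hoa, Nguyen and Trung [2023] took up the problem of which functions occur, with $S$ replaced by an arbitrary standard graded algebra. They solved it for $\operatorname{reg}I^{t-1}/I^t$, and for $\operatorname{reg}I^t$ they realized functions subject to a monotonicity condition. The analogous problem for depth was solved by Hà, Nguyen, Trung and Trung [2021].

In Sections 2 and 3 we prove a converse to the theorem of Cutkosky, Herzog, Trung and Kodiyalam (Theorem 3.3): *over every field and for every $d\ge3$, every admissible sequence is the defect sequence of an ideal generated by forms of degree $d$ in a polynomial ring.* For instance, some ideal of cubics has powers of regularity $3,100,9,1000,15,18,21,\dots$. The ideal can be chosen with support on a line. Alternatively, all its powers can be made linear for any given number of steps.

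The construction uses two known devices. One is to study powers as modules on a linear subspace, as in Conca's examples. The other is to place a given module in a nonreduced structure on that subspace, as in Ullery [2014]. The new ingredient makes the module visible in exactly one power, or in all powers from a chosen one on.

In Section 4 we realize every admissible sequence, for large $d$, by a monomial ideal in four variables. Three variables do not suffice.

In Section 5 we show that the bound $d\ge3$ is sharp. In characteristic not 2, every ideal generated by quadrics satisfies
$$e_t\le\max\{e_{t-1},\,e_{t+1}+1\},\qquad\text{where } e_0=0 .$$
We do not classify the sequences that occur in slope 2. All positive admissible sequences do occur, so only sequences with a zero term remain in question.

In Section 6 we return to fibers. The formula of Eisenbud and Harris fails by an arbitrary amount for rational maps. The conjecture of Eisenbud and Ulrich [2008] on linear row ideals is false, and their question on fiber ideals has a negative answer.

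## 2 Modules that appear in a single degree

We use two standard facts. First, suppose that $R\subset S$ is generated by some of the variables and that a graded $S$-module is finite over $R$. Then its regularity is the same over both rings, because its local cohomology is the same.

Second, let $J$ be a nonzero homogeneous ideal. The module $J/J_{\ge a}$ lives in degrees less than $a$, so
$$\operatorname{Tor}_i(J_{\ge a},k)_j=\operatorname{Tor}_i(J,k)_j\ \text{ for } j>a+i,\qquad \operatorname{reg}J_{\ge a}=\max\{a,\operatorname{reg}J\}.\tag{1}$$

Let $R$ be a polynomial ring in $n\ge2$ variables with irrelevant ideal $\mathfrak n$. For $m\ge0$ let $D_m(R)$ be the $k$-dual of $R/\mathfrak n^{m+1}$, graded by
$$D_m(R)_j=\operatorname{Hom}_k(R_{m-j},k),\qquad 0\le j\le m.$$
Set $A=k[z_1,z_2]$ and $D_m=D_m(A)$. Unmarked tensor products are over $k$.

**Lemma 2.1** *(a) The module $D_m(R)$ is generated in degree 0, is linear for $n-1$ steps, and has regularity $m$.*

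*(b) The module $D_m\otimes_AD_{m'}$ is annihilated by $z_1$ and $z_2$.*

*Proof.* (a) Up to a shift, the minimal resolution of $D_m(R)$ is dual to that of $R/\mathfrak n^{m+1}$, and $\mathfrak n^{m+1}$ has a linear resolution. The regularity of a module of finite length is its top degree.

(b) Let $g_i\in D_m$ be dual to $z_1^iz_2^{m-i}$, and put $g_i=0$ for $i\notin[0,m]$. Then $z_1g_i=z_2g_{i-1}$ for all integers $i$. With the same notation in $D_{m'}$,
$$z_1(g_i\otimes g'_j)=z_2(g_{i-1}\otimes g'_j)=z_1(g_{i-1}\otimes g'_{j+1}).$$
Iterating shows that all these elements vanish. ∎

Part (b) is also a special case of the bounds in Eisenbud, Huneke and Ulrich [2006].

Call an $R$-module *elementary* if it is the cokernel of an injective map $R(-1)^a\to R^b$. This includes $R^b$ and $0$. Elementary modules have linear resolutions. For a bigraded module $M$ over $A\otimes R$, we write $M_b$ for the graded $R$-module of elements of $A$-degree $b$.

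**Lemma 2.2** *Let $Q$ be a linearly presented $R$-module generated in degree 0, and let $m\ge1$. There is a bigraded $A\otimes R$-module $M=M(Q,m)$ with the following properties.*

*(a) It is generated in bidegree $(0,0)$, with relations of bidegrees $(1,0)$ and $(1,1)$.*

*(b) It is a quotient of a finite direct sum of modules $D_j\otimes R$.*

*(c) $M_b$ is elementary for $b<m$, is $Q$ for $b=m$, and is zero for $b>m$.*

*Proof.* Let $\psi:R(-1)^\beta\to R^\alpha$ present $Q$, and let $y$ be a variable of $R$. A nonzero element of $(D_m)_1$ defines a map $u:A(-1)\to D_m$. In degree $m$ this map is onto $(D_m)_m=k$.

Let $G=D_{m-1}^{\oplus(m-1)}$, so that $G_b=0$ for $b\ge m$. Define $v:A(-1)\to G$ by sending the generator to a vector whose entries form a basis of $(D_{m-1})_1=\operatorname{Hom}_k(A_{m-2},k)$. No nonzero form of degree at most $m-2$ annihilates all these functionals, so $v$ is injective in degrees less than $m$.

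Let $M$ be the cokernel of
$$(u\otimes\psi,\ v\otimes y):\ A(-1)\otimes R(-1)^\beta\longrightarrow (D_m\otimes R^\alpha)\oplus(G\otimes R^\beta).$$
Part (b) is clear, and (a) holds because each $D_j$ is linearly presented. In $A$-degree $b<m$ the second component is injective, so $M_b$ is elementary. In $A$-degree $m$ the target is $R^\alpha$ and the image is that of $\psi$. In higher $A$-degrees the target is zero. ∎

## 3 How to prescribe the regularity of all powers

Fix $s\ge1$ and nonzero linearly presented $R$-modules $Q_1,\dots,Q_s$ generated in degree 0. We shall arrange for $Q_t$ to govern the $t$-th power when $t<s$, and for $Q_s$ to govern all later powers. Put
$$M'=M(Q_s,2s-1),\qquad M''=\bigoplus_{j<s}M(Q_j,2j-1),\qquad M=M'\oplus M''.$$
By Lemma 2.2, $M'_b$ is $Q_s$ for $b=2s-1$ and is elementary otherwise. Likewise, $M''_{2t-1}$ is the direct sum of $Q_t$ and an elementary module for $t<s$, and is zero for $t\ge s$.

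Let $U=U'\oplus U''$ be the part of $M$ of bidegree $(0,0)$. Let $N=N'\oplus N''$ be the kernel of $A_1\otimes R\otimes U\to M_1$. It is generated in $R$-degrees 0 and 1, and it generates all the relations of $M$. Form the standard graded polynomial rings
$$T=A\otimes R\otimes\operatorname{Sym}U,\qquad S=T[w],$$
and the ideals
$$H=(z_1,z_2)^2+(U)^2+(N)\subset T,\qquad L=HS+(wU'')\subset S,\qquad \mathfrak p=(z_1,z_2,U,w)\subset S.$$

The *weight* of a monomial is its degree in the variables of $\mathfrak p$. Thus $L$ is generated by elements of weight 2 and degree at most 3. When we say that an $R$-module $X$ occurs in weight $c$, we mean that $X(-c)$ is a direct summand of the component of weight $c$.

Write $T_{b,a}=A_b\otimes R\otimes\operatorname{Sym}^aU$. The ring $T/(N)$ is the symmetric algebra of $M$ over $A\otimes R$. By Lemmas 2.1(b) and 2.2(b), $z_1$ and $z_2$ annihilate $\operatorname{Sym}^aM$ for $a\ge2$. Hence
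$$(T/(N))_{b,1}=M_b,\qquad (T/(N))_{b,a}=0\quad\text{for } b\ge1,\ a\ge2.\tag{2}$$

**Lemma 3.1** *Let $m\ge1$. If $a+b<2m$, then $(H^m)_{b,a}=0$. If $a+b\ge2m$, then $(H^m)_{b,a}=T_{b,a}$, except that $(H^m)_{2m-1,1}=A_{2m-2}N$.*

*Proof.* The first assertion is clear. The ideal $((z_1,z_2)^2+(U)^2)^m$ contains $T_{b,a}$ whenever $\lfloor a/2\rfloor+\lfloor b/2\rfloor\ge m$. This leaves only the case where $a+b=2m$ and both $a$ and $b$ are odd.

In that case every product of $m$ generators of $H$ of bidegree $(b,a)$ has a factor in $N$. Conversely, $T_{b-1,a-1}\subset H^{m-1}$. Thus $H^m$ and $(N)$ agree in bidegree $(b,a)$, and (2) finishes the proof. ∎

**Lemma 3.2** *For $i\ge1$, each weight component of $S/L^i$ is a direct sum of $R$-modules of the following kinds:*

*(a) copies of $R$;*

*(b) one copy of $M''_{2i-1}$, in weight $2i$ only;*

*(c) copies of $M'_{2m-1}$ with $1\le m\le i$.*

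*Moreover, $M'_{2i-1}$ occurs in every weight at least $2i$.*

*Proof.* The ideal $L$ is homogeneous for the degrees $\gamma=(b,a',a'',r)$ in the four groups of variables $\{z_1,z_2\}$, $U'$, $U''$, $\{w\}$. Fix $\gamma$, and put $\lambda=\min\{r,a'',i\}$ and $m=i-\lambda$. Then
$$(L^i)_\gamma=w^r\sum_{l=0}^{\lambda}\operatorname{Sym}^lU''\cdot(H^{i-l})_{(b,a',a''-l)} .$$
The $l$-th term vanishes unless $b+a'+a''\ge2i-l$. If this inequality fails for $l=\lambda$, it fails for all $l$, and $(S/L^i)_\gamma$ is free.

Suppose it holds for $l=\lambda$. By Lemma 3.1 the last term is all of $S_\gamma$ unless
$$m\ge1,\qquad b=2m-1,\qquad a'+a''=\lambda+1 .$$
In this situation $b+a'+a''=2i-\lambda$, so the other terms vanish. There are three cases.

- If $a'=1$, then $(S/L^i)_\gamma\cong\operatorname{Sym}^\lambda U''\otimes M'_{2m-1}$.
- If $a'=0$ and $\lambda\ge1$, then $(L^i)_\gamma=w^r(N)_{(b,0,\lambda+1)}$. This is all of $S_\gamma$ by (2).
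- If $a'=0$ and $\lambda=0$, then $a''=1$, which forces $r=0$. So $\gamma=(2i-1,0,1,0)$, and the quotient is $M''_{2i-1}$.

For the last assertion take $\gamma=(2i-1,1,0,r)$ with any $r\ge0$. ∎

**Theorem 3.3** *Let $k$ be a field, let $d\ge3$ and $p\ge0$, and let $(e_t)$ be an admissible sequence. There is an ideal $I$ generated by forms of degree $d$ in a polynomial ring $S$ over $k$ such that*
$$\operatorname{reg}I^t=dt+e_t\quad\text{for all }t\ge1.$$
*Furthermore, $\dim S/I=p+2$, the radical of $I$ is generated by variables, and every power of $I$ is linear for $p$ steps.*

*Proof.* Choose $s$ so that $e_t=e_s$ for $t\ge s$. Let $R$ have $p+2$ variables, and apply the construction to
$$Q_t=D_{e_t+(d-2)t-1}(R)\quad(t<s),\qquad Q_s=D_{e_s+(d-2)(s-1)}(R).$$
These modules are linear for $p+1$ steps by Lemma 2.1. Set
$$J=L+\mathfrak p^d,\qquad I=J_{\ge d}.$$
The radical of $I$ is $\mathfrak p$. Since $J$ is generated in degrees at most $d$, the ideal $I$ is generated in degree $d$, and $I^t=(J^t)_{\ge dt}$.

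Fix $t$ and put $c_i=dt-(d-2)i$, so that $dt=c_0>c_1>\dots>c_t=2t$. In the expansion
$$J^t=\sum_{i=0}^tL^i\,\mathfrak p^{d(t-i)}$$
the $i$-th term is the part of $L^i$ of weight at least $c_i$. Hence $J^t$ vanishes in weights below $2t$ and contains everything of weight at least $dt$. In the weights $c$ with $c_i\le c<c_{i-1}$ it agrees with $L^i$.

Lemma 3.2 now decomposes $S/J^t$ as an $R$-module. A summand of kind (b) has weight $2i$, so it is present only for $i=t$. The module $M'_{2s-1}=Q_s$ can occur only for $s\le i\le t$, and hence only in weights below $c_{s-1}$. When $t\ge s$ it does occur in weight $c_{s-1}-1$, because $c_{s-1}-1\ge c_s\ge2s$.

Thus $S/J^t$ is a finite direct sum of elementary modules in weights at most $dt-1$, together with:

- for $t<s$, one copy of $Q_t$ in weight $2t$;
- for $t\ge s$, copies of $Q_s$, the highest of which has weight $dt-(d-2)(s-1)-1$.

By the choice of the $Q_j$, in both cases $\operatorname{reg}S/J^t=dt+e_t-1$. By (1), $\operatorname{reg}I^t=dt+e_t$.

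For the linearity assertion, filter $S/J^t$ by weight. The successive quotients are its weight components, regarded as modules over $S/\mathfrak p=R$. For such a module $X$,
$$\operatorname{Tor}^S(X,k)\cong\operatorname{Tor}^R(X,k)\otimes{\textstyle\bigwedge}\,\mathfrak p_1 .$$
Each summand found above is generated in one degree, which is at most $dt-1$, and is linear for $p+1$ steps. Therefore $\operatorname{Tor}_i^S(S/J^t,k)_j=0$ for $i\le p+1$ and $j\ge dt+i$. By (1), $I^t$ is linear for $p$ steps. ∎

For $p=0$ the ideal is supported on a line. The dimension cannot be lowered. If $\dim S/I\le1$, then $\operatorname{reg}I^t\le t\operatorname{reg}I$ by Geramita, Gimigliano and Pitteloud [1995] and Chandler [1997], so $e_1=0$ forces all $e_t$ to vanish.

The construction also reaches slope 2 when no defect is zero.

**Proposition 3.4** *Every admissible sequence of positive integers is the defect sequence of an ideal of slope 2 generated by quadrics and cubics.*

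*Proof.* With $s$ as before, take $Q_t=D_{e_t-1}(R)$ for $t\le s$, and
$$J=(z_1,z_2,w)^2+(U)^2+(N,wU'').$$
Bigrade $S$ by the degree $b$ in $z_1,z_2,w$ and the degree $a$ in $U$. The proof of Lemma 3.1 shows that $J^t$ vanishes in weights below $2t$. It also shows that $J^t$ contains every other component, except those with $a+b=2t$ and $a,b$ odd, where it agrees with $(N,wU'')$.

If $a\ge3$, then by (2) the quotient in this bidegree is the free module $w^bR\otimes\operatorname{Sym}^aU'$. If $a=1$, it is
$$M''_{2t-1}\oplus\bigoplus_{j\le2t-1}w^{2t-1-j}M'_j ,$$
which is the direct sum of $Q_{\min\{t,s\}}$ and an elementary module. Hence $\operatorname{reg}S/J^t=2t+e_t-1$. ∎

## 4 Monomial ideals in four variables

In Theorem 3.3 the degree is fixed and the number of variables depends on the sequence. These roles can be exchanged.

**Theorem 4.1** *Let $(e_t)$ be admissible. For every sufficiently large $d$ there is a monomial ideal $I\subset k[u,v,x,y]$ generated in degree $d$ such that, for all $t\ge1$, $\operatorname{reg}I^t=dt+e_t$ and $I^t$ has a minimal relation with coefficients of degree $e_t+1$.*

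*Proof.* Choose $s$ so that $e_t=e_s$ for $t\ge s$. We need positive integers $m,n_1,\dots,n_s$ with
$$j(j+1)\mid n_j,\qquad \tfrac{s+1}{s+2}\,m<n_j<m,$$
and with the following property.

$(*)$ The only ways to write $n_j$ as a sum of numbers from the list $n_i,\ n_i/i,\ n_i/(i+1)$, where $1\le i\le s$, are as $n_j$ itself, as $j$ copies of $n_j/j$, and as $j+1$ copies of $n_j/(j+1)$.

The inequalities make each number on the list larger than $m/(s+2)$, so such a sum has at most $s+1$ terms. Thus only finitely many homogeneous linear equations in the $n_i$ need to be considered. Since $j$ and $j+1$ are coprime, the only identities among them are those in $(*)$. Choose a rational point of the open cube $(\frac{s+1}{s+2},1)^s$ satisfying none of the others, and multiply it by a sufficiently divisible integer $m$.

Put $h=2\max_t e_t+2$, take any $\delta\ge2m$, and let $d=\delta+h$. Here the *weight* of a monomial is its degree in $u,v$. Write $(n,a)$ for $u^{\delta-n}v^nx^{h-a}y^a$. We call the exponents of $v$ and $y$ in a monomial its *column* and *height*. Let $I$ be generated by three kinds of monomials of degree $d$:

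- *ordinary*: $(0,0)$; the $(n_j/j,0)$ for $1\le j\le s$; and all $(n,a)$ with $0\le a\le h$ for which either $m\le n\le\delta$, or $n=n_j/(j+1)$ with $1\le j<s$;
- *special*: $\sigma_j=(n_j,e_j+1)$ for $1\le j\le s$;
- *heavy*: all monomials of degree $d$ and weight greater than $\delta$.

The ordinary generators are closed under *lowering*, that is, replacing a factor $y$ by $x$. So are the heavy ones. Also,
$$\sigma_i\sigma_j=(0,0)\cdot(n_i+n_j,\ e_i+e_j+2)$$
is a product of ordinary generators. Hence any product of $t$ generators can be rewritten with at most one special factor.

Let $R=k[x,y]$. Write $I^t=\bigoplus_\mu\mathfrak b_\mu\mu$, where $\mu$ runs over the monomials in $u,v$ and $\mathfrak b_\mu$ is an ideal of $R$. Then $\mathfrak b_\mu=0$ for $\deg\mu<t\delta$, and $\mathfrak b_\mu=R$ for $\deg\mu\ge td$. Replacing a factor $x$ or $y$ of a generator by $u$ or $v$ gives a heavy generator. It follows that for $\deg\mu\le td$ the $R$-module $\mathfrak b_\mu\mu$ is generated by products of $t$ generators of $I$.

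If the heights of these products form an interval, then $\mathfrak b_\mu$ is a monomial times a power of $(x,y)$, and so has a linear resolution. We show that this holds for all nonzero $\mathfrak b_\mu$, with at most one exception.

Suppose first that $\deg\mu>t\delta$. Each product then has a heavy factor $g$. We claim that the products are closed under lowering. This is clear unless there is a special factor $\sigma_j$ and $y\nmid g$.

If $g$ has weight at least $\delta+2$, then $g\sigma_j$ is a product of two heavy generators. If $g$ has weight $\delta+1$, then $g\sigma_j$ is divisible by $x^h$, and by $u^\delta$ or $v^\delta$. It is therefore a heavy generator times $(0,0)$ or $(\delta,0)$. In both cases the special factor has been removed, which proves the claim.

Now let $\mu=u^{t\delta-n}v^n$, so that there are no heavy factors. The heights of the products of ordinary generators form an interval that is empty or begins at 0. The heights of the products with the single special factor $\sigma_j$ form an interval that is empty or begins at $e_j+1\le h$.

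If $n\ge m$, then $n$ is a sum of at most $t$ integers in $[m,\delta]$, because $\delta\ge2m$. The first interval then contains $[0,h]$, and the union of all the intervals is an interval.

Suppose $n<m$. Adding any nonzero column of an ordinary generator to $n_j$ gives more than $m$. So a special factor can occur only when $n=n_j$, and only in the product $\sigma_j\cdot(0,0)^{t-1}$. By $(*)$ the set of heights in column $n_j$ is
$$\begin{cases}\{e_j+1\}&\text{if } t<j,\\ \{0,\ e_j+1\}&\text{if } j=\min\{t,s\},\\ [0,(j+1)h]&\text{if } j<\min\{t,s\}.\end{cases}$$
The one possible exception is therefore the ideal
$$x^{th-e_t-1}\,(x^{e_t+1},\,y^{e_t+1}),$$
which occurs in weight $t\delta$ and has regularity $th+e_t$.

Computing over $R$, we obtain $\operatorname{reg}S/I^t=dt+e_t-1$. Finally, $t\delta$ is the lowest weight in $I^t$. The part of the minimal resolution of $I^t$ in that weight is thus the minimal $R$-free resolution of the corresponding component. It contains the relation of degree $e_t+1$ on the displayed ideal. ∎

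**Corollary 4.2** *Every finite or cofinite set of positive integers is the set of $t$ for which $I^t$ is linearly presented, for some monomial ideal $I$ in four variables.*

*Proof.* Take $e_t=0$ on the given set and $e_t=1$ off it. ∎

Theorem 4.1 fails in three variables. There, removing a common factor leaves either the unit ideal or an ideal with $\dim S/I\le1$, and the remark after Theorem 3.3 applies.

## 5 Ideals of quadrics and their powers

The modules responsible for the defects in Section 3 are annihilated by $\mathfrak p$, which contains the partial derivatives of the generators of $I$. For an ideal of quadrics, the partial derivatives span all the variables involved. This links consecutive powers. We use the convention $\operatorname{reg}I^0=0$.

**Theorem 5.1** *Suppose that $\operatorname{char}k\ne2$ and that $I$ is a nonzero proper ideal generated by forms of degree at most 2. Then for every $t\ge1$,*
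$$\operatorname{reg}I^t\le\max\{\operatorname{reg}I^{t-1}+2,\ \operatorname{reg}I^{t+1}-1\}.$$

*Proof.* If $I$ contains a linear form $w$, write $S=S'[w]$ and $I=(w)+I'S$ with $I'\subset S'$. Then $S/I^t=\bigoplus_{j<t}w^jS'/I'^{\,t-j}$. Hence $(S/I^t)(-1)$ is a direct summand of $S/I^{t+1}$ over $S'$, and the inequality follows.

We may thus assume that $I$ is generated by quadrics, and also that $k$ is infinite. Since $\operatorname{char}k\neq2$, a quadric is a polynomial in its partial derivatives. After discarding unused variables, we may therefore assume that the derivatives of the quadrics in $I$ span $V=S_1$. Let $n=\dim V$, and identify $\xi\in V^*$ with the derivation $\partial_\xi$ of $S$ that extends it.

Put $\rho=\operatorname{reg}I^t$, and suppose that
$$\operatorname{reg}I^{t-1}+2<\rho,\qquad\operatorname{reg}I^{t+1}-1<\rho.\tag{3}$$
We shall show that the top linear strand of the resolution of $I^t$ is too long.

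Let $F$ be the minimal free resolution of $I^t$. The elements of $F_i$ of degree less than $\rho+i$ generate a subcomplex. The quotient $C$ has terms
$$C_i=S(-\rho-i)\otimes P_i,\qquad P_i=\operatorname{Tor}_i(I^t,k)_{\rho+i},$$
and its differential consists of linear forms. Evaluating these forms at $\eta\in V^*$ gives maps $\eta:P_i\to P_{i-1}$. They make $P=\bigoplus P_i$ a nonzero module over $\bigwedge V^*$.

We claim the following. *Let $q\in I$ be a quadric, let $\xi\in V^*$, and suppose that $x=\partial_\xi q$ satisfies $\xi(x)=1$. Then there is a $k$-linear map $h_x:P\to P$, raising the index by one, such that*
$$\eta h_x+h_x\eta=\eta(x)\,\mathrm{id}_P\quad\text{for all }\eta\in V^*.\tag{4}$$

Let $\pi:P\to\bar P=P/\xi P$ be the projection. Let $\bar C$ be the corresponding quotient complex of $C$, and let $\varphi:F\to\bar C$ be the natural map. Since $\xi$ acts as zero on $\bar P$, the derivation $\partial=\partial_\xi$ kills the entries of the differential of $\bar C$.

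For a finitely generated graded module $X$, put
$$\mathcal H(X)=H^0\mathbf R\!\operatorname{Hom}_S(X,\bar C).$$
Its component of degree $j$ consists of the homotopy classes of chain maps, of internal degree $j$, from the minimal resolution of $X$ to $\bar C$. Comparing degrees of generators gives
$$\mathcal H(X)_j=0\quad\text{if }\operatorname{reg}X+j<\rho.\tag{5}$$
By local duality, $\mathcal H(X)$ is, up to a shift independent of $X$, the graded $k$-dual of
$$H^n\big(\check C\otimes_SX\otimes_S\operatorname{Hom}_S(\bar C,S)\big),$$
where $\check C$ is the Čech complex on the variables that computes local cohomology.

The derivation $\partial$ extends to localizations of $S$ and carries $I^j$ into $I^{j-1}$. It commutes with the Čech differential and with the differential of $\operatorname{Hom}_S(\bar C,S)$. It therefore defines a $k$-linear map from the displayed complex for $I^j$ to that for $I^{j-1}$. Multiplication by $q$ gives a map in the other direction, and $\partial q-q\partial=x$ as operators.

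Taking cohomology and transposing, we obtain maps
$$\partial^*:\mathcal H(I^{j-1})\to\mathcal H(I^j),\qquad q^*:\mathcal H(I^j)\to\mathcal H(I^{j-1})$$
of degrees $-1$ and $2$, with $q^*\partial^*-\partial^*q^*=x$ on $\mathcal H(I^t)$. By (3) and (5), both $\partial^*[\varphi]\in\mathcal H(I^{t+1})_{-1}$ and $q^*[\varphi]\in\mathcal H(I^{t-1})_2$ vanish. Hence $x\varphi$ is null-homotopic.

A homogeneous null-homotopy consists of maps $F_i\to\bar C_{i+1}$ of degree 1. These kill all elements of degree less than $\rho+i$, so they are induced by $k$-linear maps $h:P_i\to\bar P_{i+1}$. Evaluating the homotopy equation at $\eta$ gives
$$\eta h+h\eta=\eta(x)\,\pi .$$

In particular, $h\xi=\pi$. Multiplication by $\xi$ induces a surjection $\bar P\to\xi P$, so $h$ restricts to an isomorphism $\xi P\to\bar P$. Consequently, with $P'=\ker h$,
$$P=P'\oplus\xi P,\qquad \xi P=\xi P'.$$
Let $\sigma:\bar P\to P'$ be the inverse of $\pi|_{P'}$, and set $h_x=\sigma h$.

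If $\eta(x)=0$, then $\eta$ anticommutes with $h$. It therefore preserves $P'$ and commutes with $\sigma$, so (4) holds for $\eta$. For $a\in P'$ we have $h_xa=0$ and $h_x\xi a=a$, so (4) holds for $\xi$. These functionals span $V^*$, and the claim follows.

For a nonzero quadric $q$, the $\xi$ with $\partial_\xi^2q=2q(\xi)\ne0$ span $V^*$. After rescaling $q$, the claim applies to each of them. Hence the forms $x$ for which (4) can be solved span $V$. Choose a basis $x_1,\dots,x_n$ of such forms, with dual basis $\eta_1,\dots,\eta_n$.

Let $i$ be minimal with $P_i\ne0$, and take $0\ne a\in P_i$. Every $\eta_j$ kills $a$, so (4) yields
$$\eta_n\cdots\eta_1\,h_{x_1}\cdots h_{x_n}a=a .$$
Thus $P_{i+n}\ne0$. This is impossible, since an ideal of $S$ has projective dimension at most $n-1$. ∎

**Corollary 5.2** *Suppose that $\operatorname{char}k\ne2$.*

*(a) If $I$ is generated by quadrics, then $\operatorname{reg}I^2>\operatorname{reg}I$.*

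*(b) No homogeneous ideal of slope 2 has a defect sequence beginning $0,2,0$.*

*Proof.* Part (a) is the case $t=1$, since $\operatorname{reg}I^2\ge4$. In (b) the first three powers would have regularities $2,6,6$. The ideal would then be generated in degrees at most 2, contradicting the case $t=2$. ∎

Equality can hold in Theorem 5.1: the edge ideal of a pentagon has regularity 3, and its square has regularity 4. For cubics, by contrast, Theorem 3.3 allows $\operatorname{reg}I$ to be arbitrarily large while $\operatorname{reg}I^2=6$.

## 6 What row ideals and fibers do not detect

We recall the terminology of Eisenbud and Ulrich [2008]. Let $I$ be generated by a space $W$ of forms of one degree. A point $q\in\mathbf P(W)$ is given by a nonzero functional on $W$, and its kernel $W_q$ generates an ideal $I_q$. The *generalized row ideal*, the *correspondence fiber ideal* and the *morphism fiber ideal* of $q$ are, in this order,
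$$I_q:I\ \subset\ \bigcup_t\,(I_qI^{t-1}:I^t)\ \subset\ I_q:I^\infty .$$
The first is generated by the entries of a row of a suitable presentation matrix of $I$. So it is *linear*, that is, generated by linear forms, whenever $I$ is linearly presented. The second defines the fiber over $q$ of the graph of the rational map given by $W$.

For $\mathfrak m$-primary $I$, Eisenbud and Harris [2010] showed that $1+\lim e_t$ is the largest regularity of a fiber. Hà [2011] and Chardin [2013] treated general $I$, using the stalks of the graph over $\mathbf P(W)$ in place of its fibers. The next result shows that the fibers alone give no upper bound for $\lim e_t$. It also provides ideals whose high powers have linear presentation but not linear resolution. Eisenbud, Huneke and Ulrich [2020, Remark 2.6] noted that they knew of no such ideal.

**Corollary 6.1** *For every $e\ge0$ there is an ideal $I$ of cubics with linear resolution such that all its powers are linearly presented, all its proper correspondence fiber ideals over any extension of $k$ are linear, and*
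$$\operatorname{reg}I^t=3t+e\quad\text{for all }t\ge2.$$

*Proof.* Apply Theorem 3.3 with $p=1$ to the sequence $0,e,e,\dots$. The subspace $W_qW^{t-1}$ has codimension at most one in $W^t$. Hence $I_qI^{t-1}:I^t$ is either the unit ideal or a generalized row ideal of $I^t$. In the second case it is linear. ∎

Eisenbud and Ulrich [2008] conjectured that an ideal whose generalized row ideals are all linear is linearly presented; this is also their Question 1. In fact the hypothesis gives no absolute bound on the degrees of the relations.

**Proposition 6.2** *For each $h\ge2$ there is an $\mathfrak m$-primary monomial ideal in $k[x_1,\dots,x_4]$, generated in degree $3h$, that has linear generalized row ideals and a minimal relation with coefficients of degree $h$.*

*Proof.* Let $\mu=(x_1x_2x_3x_4)^h$. Call a monomial *mixed* if it lies in neither $k[x_1,x_2]$ nor $k[x_3,x_4]$. Let $I$ be generated by all monomials of degree $3h$ except the $\mu/\nu$ with $\nu$ mixed of degree $h$. Each omitted monomial involves all four variables.

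The generators dividing $\mu$ are the $\mu/\nu$ with $\nu$ in $k[x_1,x_2]$ or in $k[x_3,x_4]$. No proper divisor of $\mu$ is divisible by generators of both types. Hence the relation
$$x_1^h\,(\mu/x_1^h)=x_3^h\,(\mu/x_3^h)$$
is minimal.

We claim that for every $i$ and every generator $g\ne x_i^{3h}$, some $g'=gx_i/x_j$ with $j\ne i$ is a generator. Suppose not. At least one such $g'$ is a monomial. It is omitted, so it involves all the variables. Therefore all three are monomials, and all three are omitted.

Writing $\nu=\mu/g$, we find that $\nu x_j/x_i$ is a mixed monomial for every $j\ne i$. It follows that $\nu$ is a monomial divisible by $x_i$. Since $g$ is a generator, $\nu$ is not mixed. Taking $j$ with $\{i,j\}=\{1,2\}$ or $\{3,4\}$ gives a contradiction.

Fix $q$. Each relation $x_ig=x_jg'$ contributes the form $q(g)x_i-q(g')x_j$ to $I_q:I$. Let $\Lambda$ be the ideal generated by these forms. If $\Lambda=\mathfrak m$, then $I_q:I=\mathfrak m$.

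Otherwise let $a\in k^4$ be a zero of $\Lambda$ with some $a_i\ne0$. By the claim, the equations $a_iq(g)=a_jq(g')$ determine $q$ from $q(x_i^{3h})$. Evaluation at $a$ satisfies the same equations, so $q$ is a nonzero multiple of it. Since $W$ contains every $x_i^{3h-1}x_j$, the functional $q$ determines $a$ up to a scalar. Thus $\Lambda$ is the prime ideal of this point. It contains $I_q$ but not $I$, so $I_q:I=\Lambda$. ∎

Their Question 2 asks whether the two kinds of fiber ideals agree when $I$ is $\mathfrak m$-primary. Togliatti's classical system of cubics shows that all three ideals can differ.

**Example 6.3** In $k[x,y,z]$ take
$$I=(x^3,y^3,z^3,xyz),\qquad I_q=(x^3-y^3,z^3,xyz).$$
Grade by $\mathbf Z/3$, giving $x,y,z$ the degrees $1,2,0$. Then $W$ has degree 0.

Since $I^2=I_qI+(x^3y^3)$ and $z^2x^3y^3=xy(xyz)^2$, the correspondence fiber ideal contains $z^2$. The quadrics of $\mathbf Z/3$-degree 0 are spanned by $z^2$ and $xy$. Comparing terms of degree 2 in $z$ then shows that $z^2x^3\notin I_q$. So the row ideal does not contain $z^2$.

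The morphism fiber ideal is $(x^3-y^3,z)$. Suppose that $z$ were in the correspondence fiber ideal. Then for some $t$ we would have
$$zx^{3t}=xf_1+yf_2+zf_3,\qquad f_i\in W_qW^{t-1}.$$
The grading forces $x^{3t}=f_3$. This is impossible, because $f_3$ vanishes at $(1,1,0)$.

## 7 Some remaining problems

1. Which sequences are the defect sequences of ideals generated by quadrics? In characteristic zero, must $\operatorname{reg}I^t$ be strictly increasing for such an ideal?

2. Does Theorem 5.1 hold in characteristic 2?

3. The ideals of Theorems 3.3 and 4.1 are not radical. Is every admissible sequence the defect sequence of a prime ideal?
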